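\documentclass[11pt,final,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\INR}{\mathrm{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}
\title{High-SNR Sum Capacity of the Symmetric Gaussian $K$ User Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sum capacity of the real symmetric Gaussian $K$ user interference channel with $\INR=\SNR^\alpha$ up to an error that vanishes as $\SNR\to\infty$, for every $\alpha$ other than $\frac12$ and $1$. There is no outage set. For $\frac23\le\alpha\le2$ the capacity per user contains the term $-\frac{\kappa}{4}\log(K-1)$, where $\kappa$ is an explicit measure of how well the cross gain is approximated by rationals. At $\alpha=\frac12$ our bounds are half a bit per user apart. Around the singularity $\alpha=1$ we find the loss relative to the two user bound, for every gain, up to constants that depend only on $K$. We also find the capacity up to a vanishing error for almost every fixed gain $g$ with $g^2\ge1/(K-1)$. The codes are projections of higher dimensional lattices, and the outerbound rests on an asymptotically sharp entropy inequality for sums of dilates.
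\end{abstract}

\section{Introduction}
The two user Gaussian interference channel is understood to within a constant number of bits \cite{ETW}, and the leading term of its symmetric capacity is the W-shaped generalized degrees of freedom (GDOF) curve. Jafar and Vishwanath \cite{JV} proved that the same curve governs the symmetric channel with $K$ users, except at $\alpha=1$. Their GDOF is a $\limsup$, and their structured codes are built for cross gains that are powers of an integer. The strongest result since then, to our knowledge, is that of Ordentlich, Erez and Nazer \cite{OEN}. They approximate the capacity per user within $O(\log K)$ bits for $\alpha<\frac23$ and $\alpha\ge2$. In between, their gap is $O(c+\log K)$ outside an \emph{outage set} of gains of relative measure at most $2^{-c}$. The constant gap result for the X channel \cite{NM} has the same form. Some dependence on arithmetic is unavoidable, since almost all fixed channels have $K/2$ degrees of freedom \cite{MGMK,WSV} while rational ones have fewer \cite{EO,WSV,SB}. Those outerbounds concern the pre-log at a fixed gain, however, and the genie-aided bounds for finite SNR \cite{AV,Nam1} do not detect arithmetic. This leaves open both what the capacity does on the outage set and what its constant term is elsewhere.

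This paper answers both questions for $\alpha\ne1$, apart from the constant term at $\alpha=\frac12$. Near a rational gain, a good code must use a lattice with more than one dimension per channel use. Each extra dimension costs exactly $\frac14\log(K-1)$ bits per user, and the number of extra dimensions needed is the quantity $\kappa$ defined in the next section.

\section{The Symmetric Gaussian Interference Channel}
There are $K\ge3$ users, and we write $m=K-1$. Receiver $k$ observes
\[
Y_k=X_k+g\sum_{j\ne k}X_j+Z_k .
\]
All quantities are real, the gain $g\ne0$ may have either sign, the noise is standard Gaussian, and each input has expected average power at most $\SNR$. Put $\INR=g^2\SNR=\SNR^\alpha$ and $\mu=mg^2$. Let $C$ be the sum capacity divided by $K$. By symmetry and time sharing, $C$ is also the largest rate that all users can achieve together. Logarithms are to base $2$, and $\log^+=\max(\log,0)$.

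The \emph{middle range} consists of the channels with $\SNR\ge1$ and $\SNR^{2/3}\le\INR\le\SNR^2$. There the two user symmetric capacity is within a constant of
\[
W=\tfrac12\log\max(\SNR,\INR)-\tfrac14\log\INR
\]
by \cite{ETW}. Let $\rho=\min(\SNR,\INR)$. A \emph{pair} will mean two nonzero integers $(p,q)$. For a pair set $w=p^2+q^2$ and
\begin{equation}\label{eq:kappa}
\ell(p,q)=\log\frac{\sqrt{\INR}}{w+\rho\,(p-gq)^2},\qquad
\kappa=\max_{(p,q)}\frac{\max(\ell(p,q),0)}{\log w}.
\end{equation}
Only the finitely many pairs with $w<\sqrt{\INR}$ can contribute to $\kappa$.

We let $\SNR\to\infty$ along two families of channels.
\begin{itemize}
\item[(A)] $\alpha\in[\frac23,2]\setminus\{1\}$ is fixed and $g=\pm\SNR^{(\alpha-1)/2}$.
\item[(B)] $g$ is a fixed irrational with finite irrationality exponent $\omega$. Here $\omega$ is the infimum of the $t$ for which $|g-p/q|<|q|^{-t}$ has finitely many solutions.
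\end{itemize}
Almost every $g$ has $\omega=2$, and so does every algebraic irrational \cite{Roth}. Write $\Gamma=\max(|g|,1/|g|)$ and $\kappa_{\max}=\frac{\alpha}{2|\alpha-1|}-1$.

\begin{lemma}\label{lem:arith}
Along either family the following hold.
\begin{itemize}
\item[(a)] $\ell(p,q)\to-\infty$ for each fixed pair.
\item[(b)] $\limsup\kappa\le\kappa_{\max}$ in (A), and $\limsup\kappa\le\omega/2-1$ in (B).
\item[(c)] There are pairs, depending on $\SNR$, with $w\to\infty$ and $\ell\ge(\kappa-o(1))\log w$.
\item[(d)] In (A), $\kappa\to\kappa_{\max}$ if $\Gamma$ runs through the integers, and $\kappa\to0$ if $\Gamma$ runs through $\mathbb{Z}+\sqrt2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The middle range is the set where $\INR\ge\Gamma^4$. After changing a sign, and exchanging $p$ and $q$ if $|g|<1$, the denominator in (\ref{eq:kappa}) becomes
\[
u^2+v^2+\frac{\INR}{\Gamma^2}(u-\Gamma v)^2 .
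\]
For a fixed pair the last term has order $\INR$, which gives (a).

(b) The last term is at least $\INR/4$ if $|u|\le\Gamma|v|/2$. In (A), for large $\SNR$, $\ell>0$ therefore forces $w>\Gamma^2/4$. Then $\ell/\log w\le\log\sqrt{\INR}/\log(\Gamma^2/4)-1\to\kappa_{\max}$. In (B), for $t>\omega$ there is $c>0$ with $|p-gq|\ge cw^{(1-t)/2}$ for all pairs. The arithmetic-geometric mean inequality gives $\ell\le(t/2-1)\log w+O(1)$. Pairs of bounded size are dealt with by (a).

(c) Put $Q=\INR^{1/4}/\Gamma\ge1$. Dirichlet's theorem gives integers with $1\le v\le Q$ and $|u-\Gamma v|<1/Q$. Then $u\ne0$ and $w\le5\Gamma^2Q^2=5\sqrt{\INR}$, so $\ell\ge-\log6$. Use this pair when $\kappa=0$ and a maximizing pair when $\kappa>0$. In both cases (a) forces $w\to\infty$.

(d) For integer $\Gamma$ take $(u,v)=(\Gamma,1)$. For $\Gamma\in\mathbb{Z}+\sqrt2$ we have $|u-\Gamma v|\ge c/|v|$ with $c$ absolute. If $|u|>\Gamma|v|/2$, the denominator is at least $\Gamma^2v^2/4+c^2\INR/(\Gamma v)^2\ge c\sqrt{\INR}$. Otherwise it is at least $\INR/4$. So $\ell\le O(1)$ for all pairs, and (a) gives $\kappa\to0$.
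\end{IEEEproof}

\section{Sum Capacity at High SNR}
Our main result is the following expansion.

\begin{theorem}\label{thm:main}
Fix $K\ge3$ and $\alpha\ge0$ with $\alpha\notin\{\frac12,1\}$. As $\SNR\to\infty$,
\[
C=o(1)+\left\{
\begin{array}{lll}
\frac12\log\frac{\SNR}{1+(K-1)\INR},&0\le\alpha<\frac12&\mbox{(noisy)}\\[3pt]
\frac12\log\INR,&\frac12<\alpha<\frac23&\mbox{(weak)}\\[3pt]
\frac12\log\frac{\SNR}{\sqrt{\INR}}-\frac12-\frac{\kappa+2}{4}\log(K-1),&\frac23\le\alpha<1&\mbox{(moderately weak)}\\[3pt]
\frac14\log\INR-\frac{\kappa}{4}\log(K-1),&1<\alpha\le2&\mbox{(strong)}\\[3pt]
\frac12\log\SNR,&\alpha\ge2&\mbox{(very strong).}
\end{array}\right.
\]
At $\alpha=\frac12$ we have $-o(1)\le C-\frac12\log\INR\le\frac12+o(1)$.
\end{theorem}

{\it Remark 1:} By Lemma \ref{lem:arith}, $\kappa$ is bounded. So for every $\alpha\ne1$ the $\limsup$ of \cite{JV} is a limit, and the two user bound is met within a constant with no outage set. For $\alpha\in(\frac23,2)\setminus\{1\}$ the gap $W-C$ does not converge. Its upper and lower limits differ by exactly $\frac14\kappa_{\max}\log(K-1)$. The capacity therefore does dip near rational gains, and the gains used in \cite{JV} lie at the bottom of the deepest dips.

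The next two theorems look inside the singularity at $\alpha=1$. Set
\[
U=\tfrac14\log\Big(\INR+\frac{\SNR}{m}\Big)+\tfrac14\log^+\frac1\mu-\frac\kappa4\log m .
\]

\begin{theorem}\label{thm:fixed}
Fix $K\ge3$ and $g$, and let $\SNR\to\infty$.
\begin{itemize}
\item[(a)] Let $g$ be as in (B). If $\mu\ge1$, then $C=U+o(1)$. If $\mu<1$, then $U-\frac12-o(1)\le C\le U+o(1)$. In particular, if $\omega=2$ and $g^2\ge1/(K-1)$, then
\[
C=\tfrac14\log\Big(\big(g^2+\tfrac1{K-1}\big)\SNR\Big)+o(1).
\]
\item[(b)] Let $g=a/b\neq0$ in lowest terms. The upper and lower limits of $C/(\frac12\log\SNR)$ both have the form
\[
\frac12-(1+o(1))\frac{\log(K-1)}{4\log(a^2+b^2)},
\]
where this $o(1)$ tends to zero as $a^2+b^2\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:uniform}
There is $c=c(K)$ such that every channel in the middle range satisfies
\[
\kappa/c-c\le W-C\le c(\kappa+1).
\]
\end{theorem}

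{\it Remark 2:} Along any sequence of channels in the middle range, the two user bound is thus tight within a constant exactly when $\kappa$ is bounded. It is tight to first order exactly when $\kappa=o(\log\SNR)$.

{\it Remark 3:} The first and last lines of Theorem \ref{thm:main} are included for completeness; compare \cite{ETW,AV,SJVJ}. The substance is in the range $\frac12<\alpha<2$.

\subsection{Proof of Outerbound}

\subsubsection{An entropy inequality for dilates}
Let $\mathcal P$ be the class of laws on $\mathbb{R}^n$ with finite second moment and finite differential entropy $h$. It is closed under independent sums and nonzero scalings. It also contains, almost surely, the conditional law of a summand given an independent sum. For a tuple $\bA=(A_1,\dots,A_m)$ of independent vectors in $\mathcal P$ let
\[
\Delta(\bA)=h(A_1+\dots+A_m)-\frac1m\sum_ih(A_i).
\]
The entropy power inequality shows that $\Delta(\bA)>0$.

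\begin{lemma}\label{lem:dilate}
For $m\ge2$ and $\epsilon>0$ there is $c=c(m,\epsilon)$, independent of $n$, with the following property. For independent $V_1,\dots,V_m\in\mathcal P$, indices $i\ne j$ and any pair $(p,q)$,
\[
h(qV_i+pV_j)-h(V_j)\le\Big((1+\epsilon)\frac{\log(p^2+q^2)}{\log m}+c\Big)\Delta(V_1,\dots,V_m).
\]
\end{lemma}

The leading constant is optimal, since identically distributed Gaussians give equality with $\epsilon=c=0$. Logarithmic bounds for sums of dilates, obtained from digit expansions, are due to Bukh \cite{Bukh}. An entropy version with a larger constant appears in \cite{WSV}.

In the proof, the terms of every sum are independent unless stated otherwise, and $X^{(a)}$ is the sum of $a$ independent copies of $X$. Put
\[
\delta(A,B)=h(A+B)-h(B)=I(A;A+B)\ge0 ,
\]
using independent copies of $A$ and $B$. This is unchanged when both arguments are multiplied by the same nonzero scalar. We need three further properties:
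\begin{align}
\delta(A,B+B')&\le\delta(A,B),\label{eq:d1}\\
\delta(\pm A,B')&\le\delta(A,B)+\delta(B,B'),\label{eq:d2}\\
\delta\Big(\big(\textstyle\sum_ia_i\big)A,\sum_iB_i\Big)&\le\textstyle\sum_i\delta(a_iA,B_i).\label{eq:d3}
\end{align}
The first two are standard \cite{KM}. Inequality (\ref{eq:d1}) is data processing. With the plus sign, (\ref{eq:d2}) follows from $h(A+B')\le h(A+B+B')$ and (\ref{eq:d1}). With the minus sign it follows from
\[
I(A;B'-A)\le I(A;A+B,B'+B)\le h(A+B)+h(B'+B)-h(B)-h(B').
\]
The left side of (\ref{eq:d3}) is at most the information about $A$ in all the observations $a_iA+B_i$, and these are conditionally independent given $A$. This argument is in the spirit of \cite{Zamir}.

We first replace the $V_j$ by a nearby vector whose iterated sums grow at a controlled rate. The method, which combines a penalized minimization with a chain rule for $\Delta$, is adapted from Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}.

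\begin{lemma}\label{lem:reg}
For $m\ge2$, $\epsilon>0$ and an integer $L$ there is $c=c(m,\epsilon,L)$ with the following property. Given independent $V_1,\dots,V_m\in\mathcal P$ with $\Delta=\Delta(V_1,\dots,V_m)$, there is $X\in\mathcal P$ such that
\begin{align}
&\delta(V_j,X)\le c\Delta,\qquad h(X)\le h(V_j)+c\Delta &&\mbox{for all }j,\label{eq:near}\\
&h(X^{(ma)})-h(X^{(a)})\le(1+\epsilon)\Delta&&\mbox{for }1\le a\le L.\label{eq:growth}
\end{align}
\end{lemma}
\begin{IEEEproof}
For any tuple $\bA$, the numbers $e_j=h(\sum_iA_i)-h(A_j)$ are nonnegative and sum to $m\Delta(\bA)$. For $i\ne j$ we have $\delta(A_i,A_j)\le e_j$, and so $\delta(A_i,A_i)\le e_i+e_j$ by (\ref{eq:d2}). Hence
\begin{equation}\label{eq:pair}
\delta(A_i,A_j)\le m\Delta(\bA)\quad\mbox{for all }i,j.
\end{equation}
Let $V=\sum_jV_j$, fix $0<\theta\le1/(3m)$, and define
\[
\Phi(\bA)=\frac1{2m}\sum_i\big(\delta(A_i,V)+\delta(V,A_i)\big),\qquad \tau(\bA)=\Delta(\bA)+\theta\Phi(\bA).
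\]
Both are nonnegative and invariant under permutations of the tuple. By (\ref{eq:d1}) and (\ref{eq:pair}), $\delta(V_i,V)\le m\Delta$. Also $\delta(V,V_i)=\delta(V_i,V)+h(V)-h(V_i)$. Therefore $\Phi(V_1,\dots,V_m)\le2m\Delta$. Choose $\bA$ with $\tau(\bA)\le\inf\tau+\theta\Delta$. Then
\begin{equation}\label{eq:tau}
\Delta(\bA)+\theta\Phi(\bA)\le(1+3m\theta)\Delta\le2\Delta .
\end{equation}

Let $\bB$ be any tuple independent of $\bA$, and let $\bA^y$ be $\bA$ conditioned on $\bA+\bB=y$. Its components are still independent. We have
\begin{align*}
h(\textstyle\sum A_i)+h(\sum B_i)&\ge h(\textstyle\sum(A_i+B_i))+h(\sum A_i\,|\,\bA+\bB),\\
h(A_i)+h(B_i)&=h(A_i+B_i)+h(A_i\,|\,A_i+B_i).
\end{align*}
Subtracting the average of the second line from the first gives
\begin{equation}\label{eq:fibre}
\Delta(\bA)+\Delta(\bB)\ge\Delta(\bA+\bB)+\E_y\Delta(\bA^y).
\end{equation}
Conditioning does not increase $h(A_i+V)$, and it lowers $h(A_i)$ by $\delta(A_i,B_i)$. Thus $\E_y\Phi(\bA^y)\le\Phi(\bA)+\frac12\max_i\delta(A_i,B_i)$. Near minimality gives $\E_y\tau(\bA^y)\ge\tau(\bA)-\theta\Delta$. Combining these two facts with (\ref{eq:fibre}),
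\[
\Delta(\bA+\bB)\le\Delta(\bB)+\theta\Delta+\frac\theta2\max_i\delta(A_i,B_i).
\]
The same holds with $\bA$ replaced by any of its permutations.

If $\bB$ is a sum of independent permuted copies of $\bA$, the maximum is at most $2m\Delta$, by (\ref{eq:d1}), (\ref{eq:pair}) and (\ref{eq:tau}). By induction, a sum $\bB$ of $k$ such copies has
\[
\Delta(\bB)\le\big(1+3m\theta+k(m+1)\theta\big)\Delta .
\]
Use each of the $m$ cyclic shifts of $\bA$ exactly $a$ times. Every component of the sum then has the law of $X^{(a)}$, where $X=\sum_iA_i$, so $\Delta(\bB)=h(X^{(ma)})-h(X^{(a)})$. For $\theta$ small in terms of $m,\epsilon,L$, this proves (\ref{eq:growth}).

By (\ref{eq:tau}), some $i$ has $\delta(A_i,V)+\delta(V,A_i)\le4\Delta/\theta$. Then
\begin{align*}
\delta(V_j,X)&\le\delta(V_j,A_i)\le\delta(V,A_i),\\
h(X)&\le h(A_i)+2m\Delta\le h(V)+\delta(A_i,V)+2m\Delta\le h(V_j)+\delta(A_i,V)+3m\Delta .
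\end{align*}
This proves (\ref{eq:near}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:dilate}]
Fix an integer $r\ge1$ and $\epsilon'>0$. Put $b=m^r$ and $\Delta'=(1+\epsilon')\Delta$. Take $X$ from Lemma \ref{lem:reg} with parameters $\epsilon'$ and $L=b^4$, and let $D=X^{(b^2)}$.

Let $A$ be either $X$ or $D$, and put $f(a)=h(A^{(a)})$. In both cases $f(ma)-f(a)\le\Delta'$ for $a\le b^2$. The increments $f(a+1)-f(a)=\delta(A,A^{(a)})$ are nonincreasing by (\ref{eq:d1}), so
\[
\delta(A,A^{(b)})\le\frac{f(b)-f(b/m)}{b-b/m}\le\frac{2\Delta'}{b}.
\]
Now view $A^{(b^2)}$ as a sum of $b$ copies of $A^{(b)}$ and apply (\ref{eq:d3}) with $a_i\in\{0,1\}$. Together with $2r$ applications of the bound on $f(ma)-f(a)$, this gives
\begin{equation}\label{eq:absorb}
\delta(eA,A^{(b^2)})\le2\Delta'\quad(e=0,1,\dots,b),\qquad h(A^{(b^2)})\le h(A)+2r\Delta'.
\end{equation}
Taking $A=D$, with $D'$ an independent copy,
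\[
h(D+bD')\le h(D^{(b^2)}+bD')\le h(D)+(2r+2)\Delta'.
\]

Let $M_k=\sum_{i=0}^{k-1}b^iD_i$, where the $D_i$ are independent copies of $D$. Since $M_{k+1}$ has the law of $D+bM_k$, (\ref{eq:d1}) gives
\[
h(M_{k+1})-h(M_k)=\delta(D,bM_k)+n\log b\le\delta(D,bD)+n\log b=h(D+bD')-h(D).
\]
Hence $h(M_k)\le h(X)+k(2r+2)\Delta'$.

Choose the least $k$ with $|p|,|q|<b^k$. Expanding $|p|$ in base $b$ and using (\ref{eq:d3}) and (\ref{eq:absorb}) with $A=X$, we get $\delta(|p|X,M_k)\le2k\Delta'$. Then (\ref{eq:d2}) and (\ref{eq:near}) give $\delta(pV_j,M_k)\le c\Delta+2k\Delta'$. The same bound holds for $qV_i$. By (\ref{eq:d1}),
\[
h(qV_i+pV_j)\le h(M_k)+\delta(qV_i,M_k)+\delta(pV_j,M_k)\le h(V_j)+3c\Delta+k(2r+6)\Delta'.
\]
Finally, $k\le1+\log w/(2r\log m)$. Choose $r$ and $\epsilon'$ so that $(1+3/r)(1+\epsilon')\le1+\epsilon$.
\end{IEEEproof}

\subsubsection{Common setup}
Let $R<C$. By Fano's inequality there are a block length $n$ and independent, finitely supported inputs $X_k\in\mathbb{R}^n$ that meet the power constraint and satisfy $nR\le I(X_k;Y_k)$ for all $k$.

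Write $\eta(A)=\frac1nh(A)-\frac12\log2\pi e$, and similarly for conditional entropies. Then $\eta(A)\le\frac12\log v$ if the coordinates of $A$ have average variance at most $v$. By the entropy power inequality and the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:epi}
\eta\Big(\sum_iA_i\Big)\ge\sum_i\theta_i\big(\eta(A_i)-\tfrac12\log\theta_i\big)
\end{equation}
for independent $A_i$ and positive weights $\theta_i$ summing to one. Being linear in the entropies, (\ref{eq:epi}) also holds conditionally.

For a parameter $T>0$ and fresh standard Gaussian vectors $Z_j'$, put
\[
V_j=gX_j+\sqrt T Z_j',\qquad S_k=\sum_{j\ne k}V_j,\qquad N_k=Y_k-X_k,\qquad
\Delta_k=\eta(S_k)-\frac1m\sum_{j\ne k}\eta(V_j).
\]
When $T=1/m$, the vectors $S_k$ and $N_k$ have the same law. For all $k$,
\begin{equation}\label{eq:out1}
R\le\eta(Y_k)-\eta(N_k)\le\tfrac12\log(1+\SNR+m\INR)-\eta(N_k).
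\end{equation}

\subsubsection{Noisy, weak and very strong interference}
For $\alpha\ge2$ use $C\le\frac12\log(1+\SNR)$. For $\alpha<\frac23$ take $T=1/m$ and give $V_k$ to receiver $k$, as in \cite{ETW}. Then
\[
R\le\eta(V_k)+\tfrac12\log m+\eta(Y_k|V_k)-\eta(N_k).
\]
By (\ref{eq:epi}), $\eta(N_k)\ge\frac1m\sum_{j\ne k}\eta(V_j)+\frac12\log m$. Average over $k$, and bound $\eta(Y_k|V_k)$ by linear estimation of $X_k$ from $V_k$. This gives
\[
C\le\tfrac12\log\Big(1+m\INR+\frac{\SNR}{1+m\INR}\Big),
\]
which is the outerbound for $\alpha<\frac12$. Removing all but two users gives the same bound with $m$ replaced by $1$. That is the outerbound for $\frac12\le\alpha<\frac23$.

\subsubsection{Entropy growth in the middle range}
\begin{lemma}\label{lem:growth}
For $T,\epsilon>0$ there is $c=c(K,T,\epsilon)$ such that, in the middle range, for every $k$ and every pair,
\begin{equation}\label{eq:key}
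\Big((1+\epsilon)\frac{\log w}{\log m}+c\Big)\Delta_k\ge\log w+\frac{\ell(p,q)}2-(W-R)-c .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose distinct $i,j$, both different from $k$. Let $Y'=X_i+gX_j+Z_i$ and $A=qV_i+pV_j$. Project $(1,g)$ onto $(q,p)$. The coefficient $\beta$ satisfies $\beta^2w\le1+g^2$, and the residual has squared norm $(p-gq)^2/w$. So the coordinates of $Y'-(\beta/g)A$ have average variance at most
\[
1+T(1+g^{-2})+\SNR\frac{(p-gq)^2}{w}\le(1+2T)\frac{\SNR}{\rho}\cdot\frac{w+\rho(p-gq)^2}{w}=\frac{(1+2T)2^{2W-\ell}}{w}.
\]
It follows that
\begin{align*}
\eta(Y')=\tfrac1nI(X_i,X_j;Y')&\le\tfrac1nI(X_i,X_j;A)+\eta(Y'|A)\\
&\le\eta(A)-\log w-\tfrac\ell2+W+\tfrac12\log(2+1/T).
\end{align*}
Revealing the other inputs to receiver $i$ gives $R\le\eta(Y')-\eta(gX_j+Z_i)$. Also $\eta(gX_j+Z_i)\ge\eta(V_j)-\frac12\log^+T$. For $T\le1$ this holds because extra noise increases entropy, and for $T\ge1$ because it decreases the information about $X_j$. Hence $\eta(A)-\eta(V_j)$ is at least the right side of (\ref{eq:key}). Apply Lemma \ref{lem:dilate} to the $m$ vectors $V_j$, $j\ne k$.
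\end{IEEEproof}

Along (A) and (B) the claimed outerbounds are $W-O(1)$. In proving them we may therefore assume $R\ge W-O(1)$, with $R=C-o(1)$. Insert the pairs of Lemma \ref{lem:arith}(c) into (\ref{eq:key}), divide by $\log w$, and let $\epsilon\to0$ after $\SNR\to\infty$. For each fixed $T$ we obtain
\begin{equation}\label{eq:dim}
\Delta_k\ge\Big(1+\frac\kappa2\Big)\log m-o(1).
\end{equation}

\subsubsection{Strong interference, fixed gains and the uniform bound}
Take $T=1/m$, so that $V_j/g$ is $X_j$ plus noise of variance $1/\mu$. If $\mu\ge1$, then $R\le\frac1nI(X_j;V_j)=\eta(V_j)+\frac12\log m$. If $\mu<1$, then $R\le\eta(X_j+Z_j)\le\eta(V_j)-\log|g|$. Average over $j\ne k$ and add (\ref{eq:out1}):
\begin{equation}\label{eq:out2}
2R+\Delta_k\le\tfrac12\log(1+\SNR+m\INR)+\tfrac12\log\max(m,g^{-2}).
\end{equation}
With (\ref{eq:dim}) this gives $C\le U+o(1)$ along (A) and (B). That is the outerbound in Theorem \ref{thm:fixed}(a), and in Theorem \ref{thm:main} for $1<\alpha\le2$.

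Throughout the middle range, the right side of (\ref{eq:out2}) is at most $2W+2c_0$, with $c_0=c_0(K)>0$. Thus $x=W-R+c_0$ satisfies $0\le\Delta_k\le2x$, and (\ref{eq:key}) gives
\begin{equation}\label{eq:x}
\Big(2(1+\epsilon)\frac{\log w}{\log m}+c'\Big)x\ge\frac{\ell(p,q)}2-c',\qquad c'=c'(K,\epsilon).
\end{equation}
Let $R\to C$. Take $\epsilon=1$ and a maximizing pair, and use $\log w\ge1$. This gives $W-C\ge\kappa/c-c$, as claimed in Theorem \ref{thm:uniform}.

For $g=a/b$ take the pair $(a,b)$. Then $\ell=\frac12\log\SNR+O(1)$ and $W=\frac14\log\SNR+O(1)$. By (\ref{eq:x}),
\[
\limsup_{\SNR\to\infty}\frac{C}{\frac12\log\SNR}\le\frac12-\frac{1}{4(1+\epsilon)\log(a^2+b^2)/\log m+2c'} .
\]
This is the outerbound in Theorem \ref{thm:fixed}(b).

\subsubsection{Moderately weak interference}
Let $\frac23\le\alpha<1$, so that $g\to0$. Here (\ref{eq:out2}) is loose by half a bit. To recover it we also give each receiver a noisy copy of its interference, a type of genie used in \cite{Nam1,Nam2}. Fix a large $T$ and put $t=g^2(1+mT)$, which tends to $0$. With further fresh standard Gaussian vectors $Z_k''$, define
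\[
\phi_k=\eta(N_k|S_k),\qquad a_k=\eta(gX_k+\sqrt tZ_k''\,|\,V_k).
\]
The difference $N_k-S_k$ is white Gaussian with variance $1+mT$, and it is independent of $(X_k,V_k)$. So $\eta(S_k|N_k)\le\frac12\log(1+mT)$, and (\ref{eq:out1}) gives
\begin{equation}\label{eq:mw1}
R\le\tfrac12\log\SNR-\phi_k-\eta(S_k)+\tfrac12\log(1+mT)+o(1).
\end{equation}
Also $\eta(Y_k|V_k,S_k)\le\eta(X_k+N_k-S_k|V_k)=a_k-\log|g|$. Hence
\begin{equation}\label{eq:mw2}
R\le\tfrac1nI(X_k;V_k,S_k,Y_k)\le\eta(V_k)-\tfrac12\log T+a_k-\log|g|-\phi_k .
\end{equation}

To bound $\phi_k$ from below, condition on all $V_j$ with $j\ne k$. Split $N_k$ into the $m$ terms $gX_j+\sqrt tZ_j''$ and a Gaussian remainder of variance $1-mt$. These are conditionally independent. Apply (\ref{eq:epi}) with weight $\frac1{2m}$ on each of the $m$ terms and weight $\frac12$ on the remainder:
\begin{equation}\label{eq:mw3}
\phi_k\ge\frac1{2m}\sum_{j\ne k}a_j+\frac12+\frac14\log m+\frac14\log(1-mt).
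\end{equation}
Add (\ref{eq:mw1}) and (\ref{eq:mw2}), insert (\ref{eq:mw3}), and average over $k$. The $a_k$ cancel. Since $\frac12\log\SNR-\log|g|=2W$,
\[
2R\le2W-1-\frac1K\sum_k\Delta_k+\frac12\log\Big(1+\frac1{mT}\Big)+o(1).
\]
Now use (\ref{eq:dim}) and let $T\to\infty$. The result is $C\le W-\frac12-\frac{\kappa+2}4\log m+o(1)$. All the outerbounds are now proved.

\section{Achievability}
\subsection{Preliminary Setup}
One scheme serves every regime in which interference is decoded. It has two parameters: a private power $P$, and the number $\nu$ of extra lattice dimensions per channel use. As in \cite{JV,OEN}, receivers decode the sum of the interfering codewords, and power is split into common and private parts as in \cite{ETW}. The codebook is a cut-and-project set \cite{Meyer} with dithered Gaussian shaping \cite{CDL}. Simultaneous decoding of several combinations from one linear code has been studied over finite fields in \cite{LFPNG}.

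\begin{lemma}\label{lem:scheme}
Let $0\le P<\SNR$ and $\nu\ge0$. Put $s=\frac{\SNR-P}{1+P(1+\mu)}$ and $Q=p^2+q^2/m$, and define
\begin{align*}
R_0&=\tfrac14\log\frac{1+s(1+\mu)}{m}-\frac\nu4\log m,\\
R(p,q)&=\tfrac12\log\big(Q+s(p-gq)^2\big)+\frac\nu2\log Q .
\end{align*}
Then
\[
C\ge\min\Big\{R_0,\inf_{p,q}R(p,q)\Big\}+\frac12\log\Big(1+\frac P{1+\mu P}\Big).
\]
The infimum is over coprime integers $p,q$, including $(1,0)$ and $(0,1)$.
\end{lemma}

Raising $\nu$ by $\epsilon$ lowers the minimum by at most $\frac\epsilon2\log m$, so it is enough to treat rational $\nu$. The proof takes up the next two paragraphs.

\subsubsection{Transmit Scheme}
Let $R'$ be less than the minimum, and let $N=(1+\nu)n\ge3$ be an integer. Let $\Lambda\subset\mathbb{R}^N$ be a lattice of covolume $|\Lambda|=(2\pi e)^{N/2}2^{-nR'}$, and let $\pi_n$ be the projection onto the first $n$ coordinates. Take independent $G_k\sim\mathcal N(0,I_N)$ and $X_k'\sim\mathcal N(0,PI_n)$, and set
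\[
X_k=\sqrt{\SNR-P}\;\pi_nG_k+X_k',\qquad O_k=G_k\bmod\Lambda .
\]
The offsets $O=(O_1,\dots,O_K)$ serve as a time sharing variable known to all nodes. Given $O$ the inputs are independent, and the power constraint holds on average. Random coding over blocks of length $n$ therefore gives $nC\ge I(X_k;Y_k|O)$, and the right side does not depend on $k$. Since $O_k$ lies in a cell of volume $|\Lambda|$,
\[
H(G_k|O)=h(G_k)-h(O_k)\ge nR'.
\]

\subsubsection{Receive Scheme}
Let $J_k=\sum_{j\ne k}G_j$. Given $O$, the vectors $G_k$ and $J_k$ lie in known cosets of $\Lambda$. By the chain rule,
\begin{align*}
I(X_k;Y_k|O)&\ge H(G_k|O)+I(X_k';Y_k|G_k,J_k,O)-H(G_k,J_k|Y_k,O)\\
&\ge nR'+\frac n2\log\Big(1+\frac P{1+\mu P}\Big)-H(G_k,J_k|Y_k,O).
\end{align*}
It remains to choose $\Lambda$ so that the last term tends to zero.

The error $E=(G_k,J_k)-\E[(G_k,J_k)|Y_k]$ is Gaussian and independent of $Y_k$. It splits into $N$ independent two dimensional blocks. The last $\nu n$ blocks have inverse covariance $\Omega_2=\mathrm{diag}(1,1/m)$. The first $n$ have inverse covariance $\Omega_1=\Omega_2+s(1,g)^T(1,g)$. With $f$ the density of $E$,
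\[
H(G_k,J_k|Y_k,O)\le H(E\,|\,E\bmod\Lambda^2)=\E\log\sum_{\lambda\in\Lambda^2}\frac{f(E+\lambda)}{f(E)}.
\]

Draw $\Lambda$ from the invariant probability measure on lattices of the given covolume. The mean value formula of Siegel and Rogers \cite{Siegel,Rogers} states that, for $N\ge3$ and measurable $F\ge0$ on $\mathbb{R}^N\times\mathbb{R}^N$,
\[
\E_\Lambda\sum_{\lambda\in\Lambda^2\setminus\{0\}}F(\lambda)=\frac1{|\Lambda|^2}\iint F+\frac1{|\Lambda|}\sum_{p,q}\int F(px,-qx)\,dx .
\]
The last sum runs over coprime $(p,q)$ up to a common sign. By Jensen's inequality, the average of the entropy over $\Lambda$ is at most $\E\log(1+A_0+\sum A_{pq})$, where
\[
A_0=\frac1{|\Lambda|^2f(E)},\qquad A_{pq}=\frac{\int f(E+(px,-qx))\,dx}{|\Lambda|f(E)} .
\]
For a block $e$ with inverse covariance $\Omega$, and the direction $d=(p,-q)^T$, the ratio of the integral to the density is
\[
\sqrt{\frac{2\pi}{d^T\Omega d}}\;\exp\frac{(d^T\Omega e)^2}{2\,d^T\Omega d}.
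\]
Here $d^T\Omega e/\sqrt{d^T\Omega d}$ is standard normal. Moreover
\[
R_0=\tfrac14\log\det\Omega_1+\tfrac\nu4\log\det\Omega_2,\qquad R(p,q)=\tfrac12\log d^T\Omega_1d+\tfrac\nu2\log d^T\Omega_2d .
\]
So, in distribution,
\[
A_0=2^{-2n(R_0-R')}e^{(\chi^2_{2N}-2N)/2},\qquad A_{pq}=2^{-n(R(p,q)-R')}e^{(\chi^2_N-N)/2}.
\]
For $0<t<1$ we have $\E e^{t(\chi^2_N-N)/2}=((1-t)e^t)^{-N/2}$. Write this as $2^{tn\gamma}$, where $\gamma=\gamma(t)\to0$ as $t\to0$. Fix $t$ so that $R'+\gamma$ is still below the minimum. Subadditivity of $x\mapsto x^t$ and Jensen's inequality give
\[
\E\log\Big(1+A_0+\sum A_{pq}\Big)\le\frac1t\log\Big(1+2^{-2tn(R_0-R'-\gamma)}+\sum_{p,q}2^{-tn(R(p,q)-R'-\gamma)}\Big).
\]
Since $R(p,q)\ge\frac12\log(p^2+q^2)-O(1)$, the series converges for large $n$. By dominated convergence the whole expression tends to zero. Some lattice does at least as well as the average, and Lemma \ref{lem:scheme} follows.

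\subsubsection{Choice of Parameters in the Middle Range}
Unless stated otherwise, in the middle range we take $P=0$ if $\mu\ge1$ and $P=1/\mu$ if $\mu<1$. Then $s=\SNR$ or $s=(m\INR-1)/(1+2\mu)$ respectively, and in both cases $s\ge\rho/3$. Since $Q\ge w/m$, every pair satisfies
\begin{equation}\label{eq:Rpq}
R(p,q)\ge\tfrac14\log\INR-\frac{\ell(p,q)}2+\frac\nu2\log Q-\tfrac12\log3m .
\end{equation}
Along (A) and (B) we take $\nu=\kappa+\epsilon$ for a fixed $\epsilon\in(0,1)$, so $\nu$ is bounded. The quantity $\nu\log w-\ell$ is at least $\epsilon\log w$, and it tends to infinity for each fixed pair by Lemma \ref{lem:arith}(a). It therefore tends to infinity uniformly over pairs, and
\begin{equation}\label{eq:slack}
\inf_{p,q\ne0}R(p,q)-\tfrac14\log\INR\to\infty .
\end{equation}
Along these families, only $R_0$, $R(1,0)$ and $R(0,1)$ remain to be checked.

\subsection{Very Strong Interference}
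\begin{lemma}
For $\alpha\ge2$, $C\ge\frac12\log\SNR-o(1)$.
\end{lemma}
\begin{IEEEproof}
Take $P=\nu=0$. Then $R_0\ge\frac14\log\INR\ge\frac12\log\SNR$ and $R(1,0)=\frac12\log(1+\SNR)$. For $q\ne0$, minimizing over real $p$ gives $p^2+\SNR(p-gq)^2\ge\INR/(1+\SNR)\ge\SNR-1$.
\end{IEEEproof}

\subsection{Strong Interference}
\begin{lemma}
Along (A) with $\alpha>1$, and along (B) with $\mu\ge1$, we have $C\ge U-o(1)$. In the first case $U=\frac14\log\INR-\frac\kappa4\log m+o(1)$.
\end{lemma}
\begin{IEEEproof}
Here $P=0$ and $R_0\ge U-\frac\epsilon4\log m$, while $R_0\le\frac14\log\INR+O(1)$. Because $\INR\le\SNR^2$, we have $R(1,0)=\frac12\log(1+\SNR)\ge R_0$. Also $R(0,1)\ge\frac12\log\INR-O(1)$. By (\ref{eq:slack}), the minimum in Lemma \ref{lem:scheme} is eventually $R_0$. Let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Moderately Weak Interference}
\begin{lemma}
Along (A) with $\alpha<1$, and along (B) with $\mu<1$, we have $C\ge U-\frac12-o(1)$. In the first case $U=W-\frac{\kappa+2}4\log m+o(1)$.
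\end{lemma}
\begin{IEEEproof}
Here $P=1/\mu$. The private rate is $\frac12\log\frac{1+2\mu}{2\mu}$, and
\[
R_0=\tfrac14\log\frac{\INR(1+\mu)}{1+2\mu}-\frac\nu4\log m+o(1).
\]
Since $U=\frac14\log\frac{\INR(1+\mu)}{\mu^2}-\frac\kappa4\log m$, these two rates add up to at least $U-\frac12-\frac\epsilon4\log m-o(1)$.

For the remaining constraints, $R(1,0)\ge\frac12\log\INR-O(1)$ and
\[
R(0,1)\ge\tfrac12\log\frac{g^2\INR}{1+2\mu}+\frac{1-\nu}2\log m-o(1).
\]
Unless $\alpha=\frac23$, we have $g^2\INR/\sqrt{\INR}\to\infty$, so this eventually exceeds $R_0$. At $\alpha=\frac23$ we have $g^2\INR=\sqrt{\INR}$ and $\mu\to0$. In addition $\nu\to\epsilon<1$, because $\kappa_{\max}=0$. Hence $R(0,1)\ge R_0-o(1)$ there too. Apply (\ref{eq:slack}) and let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Weak Interference}
\begin{lemma}
For $\frac12\le\alpha<\frac23$, $C\ge\frac12\log\INR-o(1)$.
\end{lemma}
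\begin{IEEEproof}
Take $\nu=0$ and $P=u/g^2$ for a fixed $u>0$. Then $s=(1+o(1))\INR/u$, $R_0=\frac14\log\INR+O(1)$ and $R(0,1)\ge\frac12\log(sg^2)$. If $p\ne0$, then either $|gq|\le\frac12$ and $s(p-gq)^2\ge s/4$, or else $Q\ge1/(4mg^2)$.

The quantity $sg^2$ has order $\SNR^{2\alpha-1}$. For $\alpha<\frac23$ this is of smaller order than each of $\sqrt{\INR}$, $s$ and $g^{-2}$. The minimum in Lemma \ref{lem:scheme} is thus eventually at least $\frac12\log(sg^2)$. Adding the private rate, which is at least $\frac12\log\frac{u}{g^2(1+mu)}$, gives $C\ge\frac12\log\frac{\INR}{1+mu}-o(1)$. Let $u\to0$.
\end{IEEEproof}

\subsection{Noisy Interference}
For $\alpha<\frac12$, Gaussian inputs with interference treated as noise achieve $\frac12\log\big(1+\frac{\SNR}{1+m\INR}\big)$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:fixed}(a).

\subsection{Arbitrary and Rational Gains}
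\begin{lemma}
In the middle range, $C\ge W-c(\kappa+1)$ with $c=c(K)$.
\end{lemma}
\begin{IEEEproof}
Take $\nu=m\kappa$. For a pair, Bernoulli's inequality gives $Q\ge1+(w-1)/m\ge w^{1/m}$. So $\nu\log Q\ge\ell$, and (\ref{eq:Rpq}) gives $R(p,q)\ge\frac14\log\INR-c$.

Next, $s(1+\mu)\ge\INR/3$ and $\min(s,sg^2)\ge\INR/(3\Gamma^2)\ge\sqrt{\INR}/3$. Hence $R_0$, $R(1,0)$ and $R(0,1)$ are all at least $\frac14\log\INR-c(\kappa+1)$. Finally, the private rate is at least $\frac12\log^+(g^{-2})-\frac12\log2m$, and $W=\frac14\log\INR+\frac12\log^+(g^{-2})$.
\end{IEEEproof}

\begin{lemma}
Let $g=a/b\ne0$ in lowest terms, and let $Q_*=a^2+b^2/m$. Then
\[
\liminf_{\SNR\to\infty}\frac{C}{\frac12\log\SNR}\ge\frac12-\frac{\log m}{4\log Q_*+2\log m}.
\]
\end{lemma}
\begin{IEEEproof}
Take $P=0$ and $\nu=\log\SNR/(2\log Q_*+\log m)$. Then $R_0$ and $R(a,b)$ are both $\frac\nu2\log Q_*+O(1)$, and $R(0,1)=\nu\log Q_*+O(1)$. Up to sign, every other coprime $(p,q)$ has $Q\ge1$ and $|p-gq|\ge1/|b|$, so $R(p,q)\ge\frac12\log(\SNR/b^2)$. Hence $C\ge\frac\nu2\log Q_*-O(1)$.
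\end{IEEEproof}

Since $\log Q_*$ differs from $\log(a^2+b^2)$ by at most $\log m$, these two lemmas complete the proofs of Theorems \ref{thm:uniform} and \ref{thm:fixed}(b).

\section{Conclusion}
The high-SNR capacity of the symmetric channel depends on the arithmetic of the cross gain through the single number $\kappa$. For $\alpha\notin\{\frac12,1\}$ this determines the capacity up to a vanishing error, along every sequence of SNR values. Three cases are not fully resolved. At $\alpha=\frac12$ our bounds differ by half a bit per user. They differ by the same amount for the fixed gains of family (B) with $g^2<1/(K-1)$. When $\kappa$ is unbounded, we know the loss $W-C$ in general only up to a constant factor. In particular, we have not found the exact degrees of freedom at a given rational gain such as $g=2$, only their asymptotics as the height of the gain grows. Lemma \ref{lem:dilate} does not involve the channel, and it may also be useful for asymmetric networks.

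\end{document}
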